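\documentclass{amsart}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vt}{\vartheta}
\newcommand{\tn}{\bar{t}_\nu}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\zf}{\zeta\left(\frac{1}{2}+it\right)}
\DeclareMathOperator{\re}{Re}

\theoremstyle{remark}
\newtheorem*{thm}{{\bf Theorem}}
\newtheorem*{dfn}{{\bf Definition}}
\newtheorem*{lemA}{{\bf Lemma $\alpha$}}
\newtheorem*{lemB}{{\bf Lemma $\beta$}}
\newtheorem*{rem}{{\bf Remark}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Moser's theorem on good segments for the function $\zf$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moser lowered the Hardy--Littlewood exponent $1/2$ to $5/12$ by counting sign changes of $Z(t)$ on a
prescribed discrete set. We deduce his theorem from a single mean-square bound for one Dirichlet
polynomial. The same argument gives the exponent $1/3$.
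\end{abstract}

\maketitle

\section{Introduction}

Let $N_0(T)$ count the zeros of $\zf$ with $0<t\leq T$. Hardy and Littlewood \cite{HL} showed in 1921 that
\be \label{1.1}
N_0(T+U)-N_0(T)>AU,\quad T\geq T_0,
\ee
for $U=T^{1/2+\epsilon}$, with positive $A$ and $T_0$ depending on $\epsilon$. Selberg \cite{Se} gained a
factor $\ln T$ and conjectured that the exponent $1/2$ can be lowered. Moser \cite{M2} obtained (\ref{1.1}) for
\be \label{1.2}
U=T^{5/12}\psi\ln^3T,
\ee
where $\psi=\psi(T)$ grows to infinity as slowly as we please. He derived this from a finer theorem on
\emph{good segments}, in which the sign changes must be visible at points prescribed in advance. That theorem
is the subject of this paper.

Karatsuba \cite{Ka} then proved Selberg's conjecture, with the exponent $27/82+\epsilon$. His bound for zeros is
stronger than the one obtained here. A count of zeros does not by itself produce good segments, however,
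since zeros may fall in pairs between the prescribed points. For this distinction, and for a discrete form of
Selberg's theorem in longer intervals, see \cite{M3}.

Moser follows Hardy and Littlewood in comparing $|\sum Z|$ with $\sum|Z|$, where $Z$ is Hardy's function. This
needs two discrete mean-value theorems, one of which is the subject of the separate paper \cite{M1}. We
instead average $Z$ over every fourth point of a short progression. The phase in the Riemann--Siegel formula
is then almost constant, so the average is usually near $2$ for one residue class and near $-2$ for another.
One Dirichlet polynomial controls both errors.

\begin{rem}
The following ideas are taken from earlier work.
\begin{itemize}
 \item[(a)] Titchmarsh detected zeros by the mean values $\pm2$ of $Z$ at even and odd Gram points
 (see \cite{T1} and \cite{T2}, \S10.6). We apply his idea in intervals of bounded length, by estimating
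 a variance.
 \item[(b)] Section 4 combines two devices of Gallagher \cite{G1}, \cite{G2}; we include the proof. It spares
 us all exponential sums over Gram points.
 \item[(c)] Treating the terms near the diagonal as exponential sums, as in Section 6, is standard for mean
 squares in short intervals (comp. \cite{Ba}, \cite{Ka}).
\end{itemize}
\end{rem}

\section{Theorem}

We use the real-valued function $Z(t)=e^{i\vt(t)}\zf$, where
\begin{gather*}
\vt(t)=-\frac t2\ln\pi+\operatorname{Im}\ln\Gamma\left(\frac14+\frac{it}{2}\right)
=\vt_1(t)+\OO\left(\frac1t\right),\\
\vt_1(t)=\frac t2\ln\frac{t}{2\pi}-\frac t2-\frac{\pi}{8}.
\end{gather*}
Define the points $\tn$ by $\vt_1(\tn)=\pi\nu/2$ for $\nu=1,2,\dots$, and put
\[
L=\ln\frac{T}{2\pi},\qquad \omega=\frac{\pi}{L},\qquad P=\sqrt{\frac{T}{2\pi}}.
\]

\begin{dfn}[Moser \cite{M2}]
Let $\tn\in[T,T+U]$ and let $k$ be an integer with $0\leq k\leq[\delta\ln T]$. The segment
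$[\tn+k\omega,\tn+(k+1)\omega]$ is \emph{good} if
\be \label{2.1}
Z(\tn+k\omega)\,Z(\tn+(k+1)\omega)<0 .
\ee
\end{dfn}

Write $G(T,U,\delta)$ for the greatest number of pairwise disjoint good segments contained in $[T,T+U]$.

\begin{thm}
There are absolute constants $\delta_0>1$, $A>0$ and $T_0$ such that
\[
G(T,U,\delta_0)>AU
\]
whenever $T\geq T_0$ and
\be \label{2.2}
T^{1/3}\ln T\leq U\leq T^{2/3}.
\ee
\end{thm}

The length (\ref{1.2}) satisfies (\ref{2.2}) for large $T$ and every slowly growing $\psi$, indeed for
$1\leq\psi\leq T^{1/5}$. Thus we recover the Theorem of \cite{M2}, with $A$ independent of $\psi$. By
(\ref{2.1}) we also obtain (\ref{1.1}), even for zeros of odd order.

\section{Main lemmas and proof of Theorem}

\subsection{}

Besides Plancherel's theorem we use three classical results.
\begin{itemize}
\item[(I)] The Riemann--Siegel formula in its simplest form (\cite{T2}, \S4.17):
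\[
Z(t)=2\re\Big\{e^{i\vt(t)}\sum_{n\leq\sqrt{t/2\pi}}n^{-1/2-it}\Big\}+\OO(t^{-1/4}).
\]
\item[(II)] The Riemann--von Mangoldt formula (\cite{T2}, Theorem 9.4): the number of zeros of $\zeta(s)$ with
ordinate in $(0,t]$ is $\vt_1(t)/\pi+\OO(\ln t)$.
\item[(III)] Van der Corput's second derivative test (\cite{T2}, Theorem 5.9): if $X\geq1$, $f$ is real and
$f''\asymp\lambda>0$ on $[X,2X]$, then for every interval $I\subset[X,2X]$
\[
\sum_{n\in I}e^{if(n)}=\OO(X\lambda^{1/2}+\lambda^{-1/2}).
\]
\end{itemize}

From now on $\delta\geq2$ is fixed, $T$ is sufficiently large in terms of $\delta$, and $U$ satisfies
(\ref{2.2}). All implied constants are absolute. Let $m=\lceil\delta L/4\rceil$, so that
\be \label{3.1}
2m\geq\delta\ln P,\qquad 4m\omega\leq4\delta,\qquad 4m-2\leq[\delta\ln T].
\ee
We consider only those $\nu$ for which $[\tn,\tn+4\delta]\subset[T,T+U]$, and denote their number by $Q$. Since
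\[
0<\vt_1'(t)-\frac L2=\frac12\ln\frac tT\leq\frac12T^{-1/3},\qquad T<t\leq T+U,
\]
we have $Q\sim UL/\pi$, the points $\tn$ are more than $1/L$ apart, and
\be \label{3.2}
0<\vt_1(\tn+k\omega)-\frac{\pi}{2}(\nu+k)\leq2\delta T^{-1/3},\qquad 1\leq k<4m.
\ee

Our Dirichlet polynomial is
\be \label{3.3}
S(t)=\sum_{2\leq n\leq P}b_nn^{-1/2-it},\qquad b_n=\frac1m\sum_{j=0}^{m-1}n^{-4ij\omega}.
\ee

\begin{lemA}
For $a=0,1,2,3$,
\[
\frac1m\sum_{j=0}^{m-1}Z\big(\tn+(a+4j)\omega\big)
=2\re\left\{i^{\nu+a}\big(1+S(\tn+a\omega)\big)\right\}+\OO(\delta T^{-1/12}).
\]
\end{lemA}

\begin{proof}
Apply (I) at $t=\tn+(a+4j)\omega$. There are $\OO(T^{1/6})$ terms with $n>P$, each of size $\OO(T^{-1/4})$.
By (\ref{3.2}), $e^{i\vt(t)}=i^{\nu+a}+\OO(\delta T^{-1/3})$. As $\sum_{n\leq P}n^{-1/2}=\OO(T^{1/4})$, we get
\[
Z(t)=2\re\Big\{i^{\nu+a}\sum_{n\leq P}n^{-1/2-it}\Big\}+\OO(\delta T^{-1/12}).
\]
Now average over $j$.
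\end{proof}

\begin{lemB}
If the points of a set $\mathcal{T}\subset[T,T+U]$ are at least $1/L$ apart, then
\[
W=\sum_{t\in\mathcal{T}}|S(t)|^2=\OO\left(\frac{UL}{\delta}\right).
\]
\end{lemB}

\subsection{}

We deduce the Theorem from the two lemmas. To each $\nu$ we attach the sequence
\be \label{3.4}
Z(\tn+k\omega),\qquad 0\leq k<4m,
\ee
and we discard two kinds of $\nu$.

First we discard $\nu$ if $|S(\tn+a\omega)|>1/2$ for some $a\in\{0,1,2,3\}$. By Lemma $\beta$, applied once
for each $a$, there are $\OO(Q/\delta)$ such $\nu$. We fix an absolute constant $\delta=\delta_0$ for which this
number is at most $Q/4$.

Next we discard $\nu$ if a term of (\ref{3.4}) vanishes. (The signs $+,0,-$ give no good segment; this
possibility is not discussed in \cite{M2}.) Different pairs $(\nu,k)$ give different points $\tn+k\omega$.
Indeed, a coincidence would give $\bar t_\mu=\tn+k\omega$ for some $\mu,\nu$ and $1\leq k<4m$, whereas by
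(\ref{3.2}) the value $\vt_1(\tn+k\omega)$ is not a multiple of $\pi/2$. So each zero of $Z$ in $[T,T+U]$
removes at most one $\nu$. By (II), the number removed is at most
\[
\frac{\vt_1(T+U)-\vt_1(T)}{\pi}+\OO(L)\sim\frac{UL}{2\pi}\sim\frac Q2 .
\]

At least $Q/5$ values of $\nu$ remain. For each of them, the average in Lemma $\alpha$ is at least $1-o(1)$
when $\nu+a\equiv0\pmod4$, and at most $-1+o(1)$ when $\nu+a\equiv2\pmod4$. Thus (\ref{3.4}) has terms of both
signs and no zero term. Hence (\ref{2.1}) holds for some $k\leq4m-2$, and by (\ref{3.1}) the interval
$[\tn,\tn+4\delta_0]$ contains a good segment.

Each such interval contains at most $5\delta_0L$ of the points $\bar t_\mu$. Selecting disjoint intervals from
left to right, we conclude that
\[
G(T,U,\delta_0)\geq\frac{Q}{25\delta_0L}>\frac{U}{80\delta_0}.
\]
It remains to prove Lemma $\beta$.

\section{Decomposition of the sum $W$}

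Put $c_n=b_nn^{-1/2-iT}$. The step function
\[
B(x)=U\sum_{2\leq n\leq P}c_n\mathbf{1}_{[\ln n,\,\ln n+1/U]}(x)
\]
has the Fourier transform
\[
F(y)=\int_{-\infty}^{\infty}B(x)e^{-ixy}\,dx=S(T+y)\int_0^1e^{-ixy/U}\,dx .
\]
For $0\leq y\leq U$ the last integral has real part at least $\cos1>1/2$, so $|S(T+y)|\leq2|F(y)|$. A value of
$|F|^2$ on an interval is at most its mean plus its total variation there, whence
\[
|F(y)|^2\leq\int_y^{y+1/L}\left(L|F(z)|^2+2|F(z)F'(z)|\right)dz .
\]
We sum this over $y=t-T$, $t\in\mathcal{T}$; the intervals of integration do not overlap. Since $B$ is
supported in $[0,L]$, Plancherel's theorem gives $\|F'\|_2\leq L\|F\|_2$. By Cauchy's inequality, therefore,
\[
W\leq12L\|F\|_2^2=24\pi L\|B\|_2^2 .
\]
Expanding $\|B\|_2^2$, and writing $x_+=\max(x,0)$, we obtain
\be \label{4.1}
W\leq24\pi UL\,(W_1+2|W_2|),
\ee
where
\[
W_1=\sum_{2\leq n\leq P}\frac{|b_n|^2}{n},\qquad
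W_2=\sum_{r\geq1}\ \sum_{2\leq n\leq P-r}c_n\overline{c_{n+r}}\left(1-U\ln\frac{n+r}{n}\right)_+ .
\]

\section{Estimate of $W_1$}

The sum defining $b_n$ is a geometric progression with ratio $\exp(-2\pi i\ln n/\ln P)$. From
$\sin\pi x\geq2\min(x,1-x)$ on $[0,1]$ and (\ref{3.1}) we get
\[
|b_n|\leq\frac{1}{m\sin(\pi\ln n/\ln P)}\leq\frac{1}{\delta\min\{\ln n,\ln(P/n)\}},\qquad 2\leq n<P.
\]
Also $|b_n|\leq1$ for all $n$.

Group the integers $\sqrt P<n\leq P$ according to the value of $h=[\delta\ln(P/n)]$. In each group the sum of
$1/n$ is at most $1/\delta+P^{-1/2}\leq2/\delta$, and $|b_n|\leq1/h$ if $h\geq1$. Hence
\be \label{5.1}
W_1\leq\frac{1}{\delta^2}\sum_{2\leq n\leq\sqrt P}\frac{1}{n\ln^2n}
+\frac2\delta\Big(1+\sum_{h\geq1}\frac1{h^2}\Big)=\OO\left(\frac1\delta\right).
\ee

\section{Estimate of $W_2$}

By (\ref{3.3}), $W_2$ is the average of $m^2$ sums of the form
\[
\sum_{r\geq1}\ \sum_{2\leq n\leq P-r}\frac{e^{if(n)}}{\sqrt{n(n+r)}}\left(1-U\ln\frac{n+r}{n}\right)_+,
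\]
where
\[
f(x)=v\ln(x+r)-u\ln x,\qquad u,v\in[T,T+4\delta].
\]
Split each of them into $\OO(L)$ parts $X\leq n<2X$, where $X\leq P$ is a power of $2$. In such a part the
nonzero terms have $r<2X(e^{1/U}-1)<4X/U<X$. For these $r$ and for $X\leq x\leq2X$,
\[
f''(x)=\frac{vr(2x+r)}{x^2(x+r)^2}+\frac{u-v}{x^2}\asymp\frac{Tr}{X^3},
\]
because $|u-v|\leq4\delta$ while $Tr/X\geq\sqrt T$. As $X^2\leq T$, (III) gives
\[
\sum_{n\in I}e^{if(n)}=\OO\left(\sqrt{\frac{Tr}{X}}+\sqrt{\frac{X^3}{Tr}}\right)
=\OO\left(\sqrt{\frac{Tr}{X}}\right)
\]
for every interval $I\subset[X,2X]$. The two factors multiplying $e^{if(n)}$ are monotonic in $n$ and are
bounded by $1/X$ and $1$ respectively. By partial summation, each part is therefore
\[
\OO\Big(\frac1X\sum_{1\leq r<4X/U}\sqrt{\frac{Tr}{X}}\,\Big)=\OO(T^{1/2}U^{-3/2}).
\]
With (\ref{2.2}) this yields
\be \label{6.1}
W_2=\OO(LT^{1/2}U^{-3/2})=\OO(L^{-1/2}).
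\ee
For large $T$ we have $L\geq\delta^2$, so (\ref{4.1}), (\ref{5.1}) and (\ref{6.1}) give $W=\OO(UL/\delta)$. This
proves Lemma $\beta$, and with it the Theorem. \qed

\end{document}
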